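\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}\newcommand{\ovt}{\mathbin{\overline{\otimes}}}\newcommand{\Atil}{\widetilde{A}}

\begin{document}

\begin{center}
{\Large\bf Families of centrally free subfactors with an arbitrary\\[0.5ex] nonamenable standard invariant}
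\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove a converse to Popa's classification theorem for approximately inner, centrally free subfactors. For every nonamenable standard invariant, we construct a McDuff II$_1$ factor containing unclassifiably many such subfactors with this invariant. There is one for each icc locally finite group, and the subfactor remembers the group. The same holds for actions of every nonamenable rigid C$^*$-tensor category. Together with a theorem of Tomatsu, this characterizes amenability of tensor categories. The factors that we construct are not hyperfinite.
\end{abstract}

\section{Introduction and statement of the main results}

Popa showed in \cite{Po92} that hyperfinite subfactors with a strongly amenable standard invariant are classified by that invariant. In \cite{Po95}, he extended this to subfactors of arbitrary factors that satisfy two asymptotic conditions, \emph{approximate innerness} and \emph{central freeness}. Both are automatic for the hyperfinite II$_1$ factor $R$. Tomatsu \cite{To18} proved the corresponding theorem for all amenable rigid C$^*$-tensor categories: two centrally free actions that are approximately unitarily equivalent are cocycle conjugate. For groups, these results go back to Connes \cite{Co75} and Ocneanu \cite{Oc85}.

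In the group case, amenability is also necessary. Jones \cite{Jo83} found two non outer conjugate actions on $R$ for every nonamenable group. Popa \cite{Po01} found uncountably many for $w$-rigid groups, and Brothier and Vaes \cite{BV13} for all nonamenable groups. Gardella and Lupini \cite{GL18} treated arbitrary tracial McDuff algebras when the group contains $\F_2$. Applied to group-type subfactors, the first two of these families give large classes of subfactors with a common standard invariant, for instance at index $6$, see \cite{BNP06,BV13}.

All these results start from a Bernoulli shift. Actions of a tensor category cannot be tensored with each other, so this starting point is missing in general. To our knowledge, it has remained open whether amenability is necessary in the theorems of Popa and Tomatsu for standard invariants that are not built from groups. The basic examples are the Temperley-Lieb-Jones invariants of index larger than $4$ and the Fuss-Catalan invariant $A_3 * A_4$. We show that it is always necessary. The terminology is recalled in Section \ref{sec.prelim}.

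\begin{theoremletter}\label{thm.A}
Let $\cG$ be any nonamenable standard invariant of an extremal subfactor. There exists a McDuff II$_1$ factor $M$ with separable predual and, for every countably infinite icc locally finite group $\Lambda$, a subfactor $S_\Lambda \subset M$ such that the following holds.
\begin{enumerate}
\item $S_\Lambda \subset M$ is approximately inner, centrally free and has standard invariant $\cG$.
\item $S_\Lambda \subset M$ is isomorphic with $S_{\Lambda'} \subset M$ if and only if $\Lambda \cong \Lambda'$.
\end{enumerate}
\end{theoremletter}

Mekler's construction \cite{Me81} encodes countable graphs, up to isomorphism, by infinite nilpotent groups $H$ of exponent $3$. The wreath product $(\Z/2\Z) \wr H$ is icc and locally finite, and $H$ is its quotient by the subgroup generated by the involutions. So there are continuum many isomorphism classes in Theorem \ref{thm.A}, and classifying them includes classifying all countable graphs.

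We deduce Theorem \ref{thm.A} from the following result on tensor categories. The resulting characterization of amenability is Corollary \ref{cor.char}.

\begin{theoremletter}\label{thm.B}
Let $\cC$ be any nonamenable rigid C$^*$-tensor category with countably many irreducible objects. There exists a McDuff II$_1$ factor $M$ with separable predual and, for every countably infinite icc locally finite group $\Lambda$, an action $\alpha^\Lambda$ of $\cC$ on $B(\ell^2) \ovt M$ such that the following holds.
\begin{enumerate}
\item The actions $\alpha^\Lambda$ are outer, centrally free and approximately inner. Any two of them are approximately unitarily equivalent.
\item If $\Lambda \cong \Lambda'$, then $\alpha^\Lambda$ and $\alpha^{\Lambda'}$ are cocycle conjugate. If $\Lambda \not\cong \Lambda'$, they are not even outer conjugate.
\end{enumerate}
\end{theoremletter}

Our factor $M$ depends on $\cC$ and contains free group factors. We do not prove that one can take $M = R$ when $\cC$ acts outerly on $R$. In particular, we do not answer the question on hyperfinite $A_3 * A_4$ subfactors in \cite[Question 8]{AMP15}. Theorem \ref{thm.A} does apply to all nonamenable invariants, including those for which no hyperfinite realization is known.

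The strategy is the one of \cite[Theorem B]{BV13}. One forms a crossed product
$$(A \ovt D) \rtimes \Lambda \quad\text{with}\quad D = M_2(\C)^{\Lambda} \; ,$$
where the nonamenable symmetry acts on $A$ and fixes $D \rtimes \Lambda$ pointwise. Because of Ocneanu's theorem, the crossed product does not remember $\Lambda$. Because of spectral gap, the action does remember the fixed part, and hence $\Lambda$.

The main work is to find $A$. We build it in layers. In each layer, we adjoin circular elements in the sense of \cite{Sh99} that implement the action on the previous layer, together with free copies of them indexed by the irreducible objects of $\cC$. The category acts on these copies through its fusion rules. This is a free version of the regular half braiding of \cite{NY15}; see \cite{Ki24} for related extensions of actions to Pimsner algebras. The first ingredient makes the action approximately inner, and the second provides the spectral gap. Finally, we replace the malleable deformation of \cite{BV13} by an argument with central sequences, modeled on Popa's proof of the uniqueness of McDuff decompositions \cite{Po06}.

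\section{Preliminaries}\label{sec.prelim}

All von Neumann algebras have separable predual. Tensor categories are rigid C$^*$-tensor categories with simple unit, direct sums, subobjects and a countable set $\Irr$ of representatives of the irreducible objects. We write $(\rho,\sigma)$ for the morphisms from $\rho$ to $\sigma$ and $d(\rho)$ for the intrinsic dimension. Let $\lambda(\rho)$ be the operator on $\ell^2(\Irr)$ with matrix entries $\dim (Z,\rho Y)$. The category is \emph{amenable} if $\|\lambda(\rho)\| = d(\rho)$ for all $\rho$.

Let $(N,\Tr)$ be a II$_\infty$ factor. We only consider normal unital endomorphisms $\rho$ that scale the trace by a constant $d_\rho \in (0,\infty)$. Then $(\rho,\sigma) = \{S \in N \mid S\rho(a) = \sigma(a) S \text{ for all } a \in N\}$. Put
$$\phi_\rho = \rho^{-1} \circ E_{\rho(N)} \quad\text{and}\quad \rho^\dagger = d_\rho \, \phi_\rho \; .$$
The map $\rho^\dagger$ is characterized by $\Tr(\rho(a) b) = \Tr(a \rho^\dagger(b))$. It follows that
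\begin{equation}\label{eq.dagger}
\begin{gathered}
\rho^\dagger(1) = d_\rho \; , \quad \rho^\dagger(\rho(a) b \rho(c)) = a \rho^\dagger(b) c \; , \quad (\rho\sigma)^\dagger = \sigma^\dagger \rho^\dagger \; ,\\
\sigma^\dagger(S a) = \rho^\dagger(a S) \quad\text{for all}\;\; S \in (\rho,\sigma) \; .
\end{gathered}
\end{equation}

An \emph{action} of $\cC$ on $N$ is a unitary tensor functor $\rho \mapsto \alpha_\rho$ to the endomorphisms of $N$, with $\Tr \circ \alpha_\rho = d(\rho) \Tr$. It is \emph{outer} if it is fully faithful. A bounded sequence $x_n \in N$ is \emph{central} if $[x_n,a] \to 0$ $*$-strongly for all $a \in N$. When $N = B(\ell^2) \ovt M$, these are the central sequences of the II$_1$ factor $M$, up to $*$-strongly null sequences. We use the following terminology.
\begin{itemize}
\item $\alpha$ is \emph{centrally free} if for every nontrivial $X \in \Irr$, the only $b \in N$ with $\alpha_X(x_n) b - b x_n \to 0$ strongly for all central sequences is $b = 0$.
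\item $\alpha$ is \emph{approximately inner} if for every $X \in \Irr$, there are $m \in \N$ and rows $v_n \in M_{1,m}(N)$ with $v_n v_n^* = 1$ and $\|v_n (1 \ot h) - \alpha_X(h) v_n\|_1 \to 0$ for all $h \in L^1(N)$.
\item $\alpha$ and $\alpha'$ are \emph{approximately unitarily equivalent} if for every $X \in \Irr$, there are unitaries $U_n \in N$ with $\|U_n \alpha_X(h) U_n^* - \alpha'_X(h)\|_1 \to 0$ for all $h \in L^1(N)$.
\item $\alpha$ and $\alpha'$ are \emph{cocycle conjugate} if there is an isomorphism $\psi$ such that the tensor functors $\psi \alpha \psi^{-1}$ and $\alpha'$ are unitarily isomorphic. They are \emph{outer conjugate} if we merely have that the sets $\{\psi \alpha_\rho \psi^{-1}\}$ and $\{\alpha'_\rho\}$ coincide up to inner automorphisms.
\end{itemize}
An extremal subfactor $S \subset M$ gives an action of its category of $M$-$M$-bimodules on $B(\ell^2) \ovt M$. We call the subfactor approximately inner, resp.\ centrally free, when this action is.

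We next recall circular systems from \cite{Sh99}. Let $A$ be a II$_\infty$ factor. Let $\eta_k, \eta_k^\dagger : A \to A$ be countably many normal completely positive maps with $\Tr(\eta_k(a) b) = \Tr(a \eta_k^\dagger(b))$. On a full Fock space over $A$, one has creation operators $\ell_k, \ell'_k$ satisfying
$$\ell_k^* a \ell_l = \delta_{kl} \, \eta_k^\dagger(a) \; , \quad \ell_k'^* a \ell'_l = \delta_{kl} \, \eta_k(a) \; , \quad \ell_k^* a \ell'_l = 0 \; .$$
The \emph{circular extension} $\Atil$ is generated by $A$ and the $c_k = \ell_k + \ell_k'^*$. It has a faithful normal conditional expectation $E : \Atil \to A$, and $\Tr \circ E$ is a semifinite trace. We have
$$E(c_k a c_l^*) = \delta_{kl} \, \eta_k(a) \; , \quad E(c_k^* a c_l) = \delta_{kl} \, \eta_k^\dagger(a) \; , \quad E(c_k a c_l) = 0 \; .$$
All other moments are obtained from these covariances by summing over noncrossing pairings. The same rule holds for families of finite sums $\sum a c_k b$ with $a,b \in A$. Disjoint sets of indices generate subalgebras that are free with amalgamation over $A$. If $\eta_k$ is an endomorphism, then $x = c_k a - \eta_k(a) c_k$ satisfies $E(xx^*) = 0$, so that $c_k a = \eta_k(a) c_k$.

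Finally, we use Popa's intertwining-by-bimodules \cite[Section 2]{Po03}. For von Neumann subalgebras $P,B$ of a II$_1$ factor $\cN$, we write $P \prec B$ if $P' \cap \langle \cN,e_B \rangle$ contains a nonzero projection of finite trace. Given a group of unitaries generating $P$, this holds if and only if the group contains no sequence $u_n$ with $\|E_B(x u_n y)\|_2 \to 0$ for all $x,y \in \cN$. We need the following facts.
\begin{itemize}
\item If $P \prec B$, then $B' \cap \cN \prec P' \cap \cN$. If $P_0 \subset P$ has finite index and $P_0 \prec B$, then $P \prec B$. See \cite[Section 3]{Va07}.
\item Assume that $\cN = B \rtimes \Lambda = B' \rtimes \Lambda'$ for outer actions of icc groups on two II$_1$ factors $B$ and $B'$. If $B \prec B'$ and $B' \prec B$, then $B$ and $B'$ are unitarily conjugate \cite[Lemma 8.4]{IPP05}. Taking normalizers, it follows that $\Lambda \cong \Lambda'$.
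\end{itemize}
The next lemma is standard, and we include its short proof.

\begin{lemma}\label{lem.join}
Let $\cN = B \rtimes \Lambda$ be a II$_1$ factor, where $\Lambda$ is an increasing union of finite groups $F_m$. If $P_1,P_2 \subset \cN$ are commuting regular subalgebras with $P_i \prec B$, then $P_1 \vee P_2 \prec B$.
\end{lemma}
\begin{proof}
Let $e_m \in \langle \cN,e_B\rangle$ be the projection onto $L^2(B \rtimes F_m)$. The supremum of the finite trace projections in $P_i' \cap \langle \cN,e_B\rangle$ is nonzero. Since $P_i$ and $B$ are regular, it commutes with the left and the right action of $\cN$. So it equals $1$.

Given $\varepsilon > 0$, take such a finite trace projection $f$ with $\|\hat 1 - f \hat 1\| < \varepsilon$. For $x$ in the unit ball of $P_i$, we get $\|\hat x - f \hat x\| < \varepsilon$ and
$$\|(1-e_m) f \hat x\| = \|(1-e_m) f x e_B\|_{2,\Tr} \leq \|(1-e_m) f\|_{2,\Tr} \to 0 \; .$$
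Hence $E_{B \rtimes F_m} \to \id$ uniformly in $\|\cdot\|_2$ on the unit balls of $P_1$ and $P_2$. For $m$ large enough, we thus have $\|E_{B \rtimes F_m}(ab)\|_2 \geq 1/2$ for all unitaries $a \in P_1$ and $b \in P_2$. These products $ab$ form a group generating $P_1 \vee P_2$. Since $F_m$ is finite, $P_1 \vee P_2 \prec B$.
\end{proof}

\section{A substitute for the Bernoulli action}\label{sec.model}

Fix a tensor category $\cC$. By \cite{BHP12}, it is equivalent to a full subcategory of the finite index bimodules over $L(\F_\infty)$, in such a way that left, right and intrinsic dimensions agree. So we may view $\cC$ as a full subcategory of the endomorphisms of $Q_0 = \cB \ovt L(\F_\infty)$, where $\cB = B(\ell^2)$, with $\Tr \circ \rho = d(\rho) \Tr$. We choose $\id \in \Irr$. Let $p \in \cB$ be a minimal projection and normalize $\Tr(p) = 1$.

A \emph{$\cC$-factor} is a II$_\infty$ factor $A \supset Q_0$ whose trace extends that of $Q_0$, together with an extension of every $\rho \in \cC$ to $A$. We require that the extensions respect composition, scale the trace by $d(\rho)$ and have exactly the same intertwiners $(\rho,\sigma) \subset Q_0$. So a $\cC$-factor carries an outer action of $\cC$.

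Let $A$ be a $\cC$-factor. Let $(\theta_i)_{i \in I}$ be a countable family of trace scaling endomorphisms of $A$, with $\theta_o = \id$ for a distinguished $o \in I$. Define $\Atil$ as the circular extension with generators $c_{Y,i}$, where $Y \in \Irr$ and $i \in I$, and covariances
$$\eta_{Y,i} = Y \circ \theta_i \circ \phi_Y \; , \qquad \eta_{Y,i}^\dagger = Y \circ \theta_i^\dagger \circ \phi_Y \; .$$
For every $\rho \in \cC$, put
$$c_{\rho,i} = \sum_{Z \in \Irr} \; \sum_V V c_{Z,i} V^* \; ,$$
where $V$ runs through an orthonormal basis of isometries in $(Z,\rho)$. This finite sum does not depend on the basis, and
\begin{equation}\label{eq.natural}
S c_{\rho,i} = c_{\sigma,i} S \quad\text{for all}\;\; S \in (\rho,\sigma) \; .
\end{equation}
The element $c_{\id,o}$ is an ordinary circular element commuting with $A$. It generates a copy $L$ of $L(\F_2)$. Let $w_1,w_2 \in L$ be free Haar unitaries generating $L$.

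\begin{lemma}\label{lem.extension}
The formula $\rho(c_{Y,i}) = c_{\rho Y,i}$ turns $\Atil$ into a $\cC$-factor, and $E \circ \rho = \rho \circ E$. There is a universal constant $\kappa$ such that for all $\xi \in L^2(\Atil)$ and all $X \in \Irr \setminus \{\id\}$,
\begin{align}
\|\xi - E(\xi)\|_2^2 &\leq \kappa \sum_{k=1,2} \|w_k \xi - \xi w_k\|_2^2 \; , \label{eq.gap1}\\
\|\xi\|_2^2 &\leq \kappa \sum_{k=1,2} \|X(w_k) \xi - \xi w_k\|_2^2 \; . \label{eq.gap2}
\end{align}
In particular, $L' \cap \Atil = A$.
\end{lemma}
\begin{proof}
Fix $\rho \in \cC$ and $Y,Y',Z \in \Irr$. Let $V$ and $V'$ belong to the chosen orthonormal bases of $(Z,\rho Y)$ and $(Z,\rho Y')$. By \eqref{eq.dagger}, we have for all $a \in A$ that
$$Z^\dagger(V^* \rho(a) V') = (\rho Y)^\dagger(\rho(a) V' V^*) = Y^\dagger\bigl(a \, \rho^\dagger(V'V^*)\bigr) \; .$$
The element $\rho^\dagger(V'V^*)$ belongs to $(Y,Y')$. So it vanishes if $Y \neq Y'$, and it is a scalar if $Y = Y'$. Taking $a = 1$, this scalar is $\delta_{VV'} \, d(Z)/d(Y)$. Therefore,
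$$\phi_Z(V^* \rho(a) V') = \delta_{YY'} \, \delta_{VV'} \, \phi_Y(a) \; .$$
It follows that
\begin{align*}
E\bigl(c_{\rho Y,i} \, \rho(a) \, c_{\rho Y',j}^*\bigr) &= \delta_{ij} \sum_{Z,V,V'} V \, Z\theta_i\phi_Z\bigl(V^* \rho(a) V'\bigr) \, V'^* \\
&= \delta_{ij} \, \delta_{YY'} \sum_{Z,V} V \, Z\bigl(\theta_i\phi_Y(a)\bigr) \, V^* = \delta_{ij} \, \delta_{YY'} \, \rho(\eta_{Y,i}(a)) \; .
\end{align*}
The same computation, with $\theta_i^\dagger$ instead of $\theta_i$, applies to $E(c_{\rho Y,i}^* \rho(a) c_{\rho Y',j})$. The remaining covariances vanish. By the rule for moments, the $c_{\rho Y,i}$ have the same distribution over $\rho(A)$ as the $c_{Y,i}$ have over $A$. Since $E$ is faithful, $\rho$ extends to a normal endomorphism of $\Atil$ with $\rho(c_{Y,i}) = c_{\rho Y,i}$ and $E \circ \rho = \rho \circ E$. This extension scales the trace by $d(\rho)$.

By \eqref{eq.natural}, every $S \in (\rho,\sigma)$ still intertwines the extensions. Again by \eqref{eq.natural},
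$$\rho(c_{\sigma,i}) = \sum_{Z,V} \rho(V) \, c_{\rho Z,i} \, \rho(V)^* = c_{\rho\sigma,i} \; .$$
So the extensions respect composition.

Let $B$ be generated by $A$ and all generators other than $c_{\id,o}$. Then $\Atil = (A \ovt L) *_A B$. Also, $X(L) \subset B$ for $X \in \Irr \setminus \{\id\}$, because $X(c_{\id,o}) = c_{X,o}$. Let $\cH$ be the closed span of $L^2(A)$ and the reduced words whose last letter is in $B \ominus A$. Then $\cH$ is a left $B$-module, and multiplication identifies $\cH \ot L^2(L)$ with $L^2(\Atil)$. By Fell absorption, the representation of $\F_2$ given by $\xi \mapsto X(w_k) \xi w_k^*$ is a multiple of the regular representation.

Similarly, $L^2(\Atil) \ominus L^2(A \ovt L)$ is a multiple of the coarse $L$-$L$-bimodule. The conjugation representation on $L^2(A \ovt L) \ominus L^2(A)$ is a multiple of $\ell^2(\F_2 \setminus \{e\})$, where all stabilizers are cyclic. So the conjugation representation of $\F_2$ on $L^2(\Atil) \ominus L^2(A)$ is weakly contained in the regular one. Both \eqref{eq.gap1} and \eqref{eq.gap2} now follow from the nonamenability of $\F_2$.

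Apply these inequalities to $\xi = xq$, where $x \in \Atil$ and $q \in A$ is any finite projection. Note that $q$ commutes with $L$. From \eqref{eq.gap1}, we get $L' \cap \Atil = A$, so that $\Atil$ is a factor. From \eqref{eq.gap2}, we get that there is no nonzero intertwiner in $\Atil$ from $\id$ to a nontrivial $X \in \Irr$. The conjugate equations still hold in $\Atil$. So by Frobenius reciprocity, $\Atil$ contains no new intertwiners at all.
\end{proof}

We now iterate Lemma \ref{lem.extension}. Let $G$ be the Polish group of all permutations of $\N$ and let $\Sigma < G$ be the countable dense normal subgroup of finitely supported permutations.
\begin{itemize}
\item Let $Q$ be the extension of $Q_0$ given by $I = \{o\}$. Put $A_0 = Q$, with the trivial action $\gamma$ of $G$.
\item Assume that $A_n$ is a $\cC$-factor with a trace preserving action $\gamma$ of $G$ that fixes $Q$ pointwise and commutes with every $\rho \in \cC$. Let $A_{n+1}$ be the extension given by
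$$I = \Irr \times \Sigma \times \N \; , \qquad \theta_{(X,t,j)} = X \circ \gamma_t \; , \qquad o = (\id,e,0) \; .$$
Denote its generators by $c^n_{Y,i}$, and the associated Haar unitaries by $w^n_1,w^n_2$.
\item Extend $\gamma$ to $A_{n+1}$ by $\gamma_g\bigl(c^n_{Y,(X,t,j)}\bigr) = c^n_{Y,(X,gtg^{-1},j)}$. This is compatible with the covariances. It commutes with $\cC$, because $\gamma$ fixes all intertwiners.
\end{itemize}
Let $A$ be the inductive limit of the $A_n$ with respect to the trace. It is a II$_\infty$ factor. The endomorphisms $\rho$ and the automorphisms $\gamma_g$ extend to $A$ and commute with all $E_{A_n}$. An intertwiner in $A$ is the limit of its expectations onto the $A_n$, so that $A$ is a $\cC$-factor. Every generator has an open stabilizer in $G$, so that $\gamma$ is continuous. We record that
\begin{equation}\label{eq.implement}
c^n_{\id,(X,t,j)} \, a = X(\gamma_t(a)) \, c^n_{\id,(X,t,j)} \quad\text{for all}\;\; a \in A_n \; .
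\end{equation}

\begin{lemma}\label{lem.ai}
For every $g \in G$, the restriction of $\gamma_g$ to $pAp$ is approximately inner.
\end{lemma}
\begin{proof}
Let $t \in \Sigma$ and $c = c^n_{\id,(\id,t,0)}$. The $E_{A_n}$-moments of $c^*c$ and $cc^*$ are the Catalan numbers. So both operators have trivial kernel and the polar part $u$ of $c$ is unitary. By \eqref{eq.implement}, we have $u a u^* = \gamma_t(a)$ for all $a \in A_n$. In particular, $u$ commutes with $p$. Letting $n \to \infty$, we see that $\gamma_t$ is approximately inner on $pAp$. The general case follows by continuity.
\end{proof}

The spectral gap is obtained in two steps. We first reduce to the relative commutant $K = Q' \cap A$. This is a finite von Neumann algebra with trace $\tau(x) = \Tr(xp)$, and $E_Q(x) = \tau(x) 1$ for $x \in K$.

\begin{lemma}\label{lem.Qgap}
There are a finite set $\mathcal F \subset pQp$ and $\kappa' > 0$ such that
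$$\|\xi - \Pi \xi\|_2^2 \leq \kappa' \sum_{a \in \mathcal F} \|a \xi - \xi a\|_2^2 \quad\text{for all}\;\; \xi \in L^2(pAp) \; ,$$
where $\Pi$ is the projection onto the space $L^2(Kp)$ of $pQp$-central vectors.
\end{lemma}
\begin{proof}
Call $x \in A$ homogeneous of type $\rho \in \cC$ if $xa = \rho(a) x$ for all $a \in Q$. The linear span $\mathcal A$ of the elements $ax$, with $a \in Q$ and $x$ homogeneous, is an algebra. Decomposing $\rho$, we only need irreducible types.

We claim that $\mathcal A$ contains every $x \in A$ satisfying $x \sigma(a) = \sigma'(a) x$ for all $a \in Q$ and some $\sigma,\sigma' \in \cC$. Take $r \in (\id,\bar\sigma\sigma)$ and $\bar r \in (\id,\sigma\bar\sigma)$ with $\sigma(r^*) \bar r = 1$. Then $x \bar r$ is homogeneous of type $\sigma'\bar\sigma$ and $x = \sigma'(r^*) \, x \bar r$. This proves the claim. Applying $Y$ to \eqref{eq.implement}, we see that the claim covers all $c^n_{Y,i}$ and their adjoints. So $\mathcal A$ is weakly dense in $A$.

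For $W \in \Irr$, consider the irreducible $pQp$-bimodule $\cH_W = p L^2(Q) W(p)$, with $a \cdot \xi \cdot b = a \xi W(b)$. If $x$ is homogeneous of type $W$, then $E_Q(xx^*) \in W(Q)' \cap Q = \C 1$. So $\xi \mapsto \xi x$ is a multiple of a bimodular isometry from $\cH_W$ to $L^2(pAp)$. It follows that $L^2(pAp)$ is a direct sum of copies of the $\cH_W$.

It suffices to prove the inequality on each $\cH_W$, uniformly in $W$. Let $w_1,w_2$ be the Haar unitaries of the extension $Q_0 \subset Q$. Let $\mathcal F$ consist of $w_1 p$, $w_2 p$ and two of the free generators of $pQ_0p = L(\F_\infty)$. For $W \neq \id$, apply \eqref{eq.gap2} to $\xi^*$. For $W = \id$, combine \eqref{eq.gap1} with the spectral gap of the conjugation by these two generators on $\ell^2(\F_\infty \setminus \{e\})$.
\end{proof}

For $\rho \in \cC$, the map $\rho^\dagger$ sends $K$ to $K$, because $K$ commutes with $\rho(Q)$. The unital completely positive map $\phi_\rho$ preserves $\tau$. So $\rho^\dagger$ extends to an operator $\Theta_\rho$ on $L^2(K,\tau)$ of norm at most $d(\rho)$. The next lemma is where the fusion rules enter. Its last step is the argument of \cite{CHH88}.

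\begin{lemma}\label{lem.tempered}
If $\rho \cong \bar\rho$, then $\Theta_\rho$ is selfadjoint and its restriction to $L^2(K) \ominus \C 1$ has norm at most $\|\lambda(\rho)\|$.
\end{lemma}
\begin{proof}
For an isometry $V \in (W,\sigma)$ and $x \in K$, we get from \eqref{eq.dagger} that $\sigma^\dagger(VV^* x) = W^\dagger(V^* x V) = W^\dagger(x)$. Hence,
\begin{equation}\label{eq.fusion}
\Theta_\sigma = \sum_{W \in \Irr} \dim(W,\sigma) \, \Theta_W \quad\text{and}\quad \Theta_{\sigma\sigma'} = \Theta_{\sigma'} \Theta_\sigma \; .
\end{equation}
Let $W \in \Irr$ and $x,y \in K$. The element $\mu = E_Q(W(y)^* x)$ commutes with $W(Q)$, so it is a scalar. We have
\begin{equation}\label{eq.coeff}
\langle \Theta_W x, y \rangle = \Tr\bigl(W(p) \, W(y)^* x\bigr) = d(W) \, \mu \; .
\end{equation}
Take an isometry $\bar r \in (\id,W\overline W)$. There is only one normal conditional expectation onto the irreducible subfactor $\overline W(A) \subset A$, so that $\phi_{\overline W}(y) = \bar r^* W(y) \bar r$. Since $x$ commutes with $\bar r$, we get that $\tau(\phi_{\overline W}(y)^* x) = \mu$. Thus $\Theta_W^* = \Theta_{\overline W}$, and $\Theta_\rho$ is selfadjoint.

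For $F \subset \Irr$, let $A_{n+1}^F$ be generated by $A_n$ and the $c^n_{Y,i}$ with $Y \in F$, $i \in I$. The conditional expectations onto these algebras preserve $K$, and $K \cap A_0 = \C 1$. So the elements
$$x \in K \cap A_{n+1}^F \quad\text{with}\;\; E_{A_n}(x) = 0 \; , \quad n \geq 0 \; , \quad F \;\text{finite} \; ,$$
span a dense subspace of $L^2(K) \ominus \C 1$. Fix such an $x$.

We have $W(x) \in A_{n+1}^{WF}$ and $E_{A_n}(W(x)) = 0$, where $WF$ is the set of irreducible subobjects of the $WY$, $Y \in F$. If $WF \cap F = \emptyset$, freeness over $A_n$ gives $E_{A_n}(W(x)^* x) = 0$. Then $\langle \Theta_W x,x\rangle = 0$ by \eqref{eq.coeff}. By Frobenius reciprocity, this holds for all $W$ outside a finite set $F_1$. Using \eqref{eq.fusion} and the bound $\dim(W,\rho^{2k}) \leq \|\lambda(\rho)\|^{2k}$, we find that
$$\langle \Theta_\rho^{2k} x,x\rangle \leq \|\lambda(\rho)\|^{2k} \sum_{W \in F_1} d(W) \, \|x\|_2^2 \quad\text{for all}\;\; k \geq 1 \; .$$
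So $x$ lies in the spectral subspace of $\Theta_\rho$ for the interval $[-\|\lambda(\rho)\|,\|\lambda(\rho)\|]$.
\end{proof}

\section{An outer conjugacy lemma and the proof of Theorem \ref{thm.B}}\label{sec.proofB}

From now on, $\cC$ is nonamenable. Let $\Lambda$ be a countably infinite icc locally finite group. Identify $\N$ with $\Lambda \times \{0,1\}$, so that left translation embeds $\Lambda$ into $G$. Let $\beta$ be the Bernoulli action of $\Lambda$ on $D = M_2(\C)^\Lambda$. Put
$$N = N_\Lambda = (A \ovt D) \rtimes_{\gamma \ot \beta} \Lambda \; , \qquad N_n = (A_n \ovt D) \rtimes \Lambda \; , \qquad P = D \rtimes \Lambda \; .$$
Since $\beta$ is outer, $N$ is a II$_\infty$ factor. Every $\rho \in \cC$ extends to $N$ by acting as the identity on $P$. The intertwiners lie in $Q_0$ and hence commute with $P$. So we get an action of $\cC$ on $N_\Lambda$. We first check that all these actions live on the same factor $\cB \ovt M$, where
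$$M = pAp \ovt R \; .$$

\begin{lemma}\label{lem.properties}
We have $pN_\Lambda p \cong M$. Through the resulting isomorphisms $N_\Lambda \cong \cB \ovt M$, the actions of $\cC$ become actions $\alpha^\Lambda$ on $\cB \ovt M$ that satisfy statement 1 of Theorem \ref{thm.B}.
\end{lemma}
\begin{proof}
By \cite{Co75}, every automorphism of $D \cong R$ is approximately inner, and every outer one acts nontrivially on central sequences. Together with Lemma \ref{lem.ai}, this shows that the actions $\gamma \ot \beta$ and $\id \ot \beta$ of $\Lambda$ on the McDuff factor $pAp \ovt D$ are approximately inner and centrally free. Ocneanu's theorem \cite{Oc85} says that two such actions of an amenable group are cocycle conjugate. So $pNp \cong pAp \ovt (D \rtimes \Lambda) \cong M$.

The unitaries $w^n_k$ are fixed by $\gamma$. So they commute with $N_n$ and form central sequences in $N$. Let $X \in \Irr \setminus \{\id\}$. As a bimodule for the $X(w_k^n)$ on the left and the $w_k^n$ on the right, $L^2(N_{n+1})$ is a multiple of $L^2(A_{n+1})$. So \eqref{eq.gap2} gives
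$$\|E_{N_{n+1}}(bq)\|_2^2 \leq \kappa \sum_{k=1,2} \|(X(w^n_k) b - b w^n_k) q\|_2^2$$
for all $b \in N$ and all finite projections $q \in Q_0$. Letting $n \to \infty$, we get that the action is centrally free. By Frobenius reciprocity, it is then outer.

Next fix $X \in \Irr$ and an integer $m > d(X)$. The elements $c_j = c^n_{\id,(X,e,j)}$, $1 \leq j \leq m$, are fixed by $\gamma$. By \eqref{eq.implement}, we have $c_j a = X(a) c_j$ for all $a \in N_n$. On the Fock space, $c_j^* = \ell_j^* + \ell'_j$ with $\ell_i^* \ell_j = \delta_{ij} \, d(X)$ and $\ell_j'^* \ell'_j = 1$. By the triangle inequality,
$$T := \sum_j c_j c_j^* \geq \bigl(\sqrt m - \sqrt{d(X)}\bigr)^2 > 0 \; .$$
Also, $T$ commutes with $X(N_n)$. So the row $v_n = T^{-1/2}(c_1,\ldots,c_m)$ satisfies
$$v_n v_n^* = 1 \quad\text{and}\quad v_n (1 \ot a) = X(a) v_n \quad\text{for all}\;\; a \in N_n \; .$$
This proves approximate innerness.

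The projection $f_n = v_n^* v_n$ belongs to $M_m(C_n)$, where $C_n = N_n' \cap A_{n+1}$. We have $C_n \subset \cB' \cap N \cong M$. Since $C_n$ contains $w_1^n$ and $w_2^n$, Lemma \ref{lem.extension} shows that its center lies in $A_n' \cap A_n$. So $C_n$ is a factor. The nonnormalized trace of $f_n$ is $\Tr(v_n (1 \ot p) v_n^*) = \Tr(X(p)) = d(X)$.

Fix a free ultrafilter $\omega$ and write $M_\omega = M' \cap M^\omega$. The projection $f = (f_n)$ lies in the subfactor $\prod_\omega M_m(C_n)$ of $M_m(M_\omega)$. So its center valued trace in $M_m(M_\omega)$ is the constant $d(X)$. The same holds for the projection $f' = (f'_n)$ coming from a second group $\Lambda'$, with rows $v'_n$. Hence $f$ and $f'$ are equivalent in $M_m(M_\omega)$. Since $f_n$ and $f'_n$ have the same trace, we can lift this equivalence to partial isometries $z_n \in M_m(M)$ with $z_n^* z_n = f_n$ and $z_n z_n^* = f'_n$.

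Then $U_n = v'_n z_n v_n^*$ is unitary. For $h \in L^1(\cB \ovt M)$, we have along $\omega$ and in $\|\cdot\|_1$ that
$$U_n \, \alpha^\Lambda_X(h) \approx v'_n z_n (1 \ot h) v_n^* \approx v'_n (1 \ot h) z_n v_n^* \approx \alpha^{\Lambda'}_X(h) \, U_n \; .$$
By separability, we may pass to a subsequence. So the two actions are approximately unitarily equivalent.
\end{proof}

Call a central sequence $x_n \in N$ \emph{invariant} if $\rho(x_n) - x_n \to 0$ $*$-strongly for all $\rho \in \cC$. This condition does not change if we compose $\rho$ with an inner automorphism. So outer conjugacies preserve invariant central sequences.

\begin{lemma}\label{lem.invariant}
If $x_n \in N$ is an invariant central sequence, there is a bounded sequence $y_n \in D$ with $x_n - y_n \to 0$ $*$-strongly.
\end{lemma}
\begin{proof}
Since $Q$ commutes with $P$, the $pQp$-bimodule $L^2(pNp)$ is a multiple of $L^2(pAp)$. By Lemma \ref{lem.Qgap}, we may therefore assume that $x_n \in Q' \cap N$. On bounded subsets of $Q' \cap N$, the $*$-strong topology is given by the $2$-norm of $\tau = \Tr(\,\cdot\, p)$.

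Since $\cC$ is nonamenable, there is an object with $\|\lambda(\rho)\| < d(\rho)$. Replacing $\rho$ by $\rho \oplus \bar\rho$, we may assume that $\rho \cong \bar\rho$. We have
$$\rho^\dagger(x_n) - d(\rho) x_n = \rho^\dagger(x_n - \rho(x_n)) \to 0 \; .$$
On $L^2(Q' \cap N) = L^2(K) \ot L^2(P)$, the map $\rho^\dagger$ is given by $\Theta_\rho \ot 1$. By Lemma \ref{lem.tempered}, we get $\|x_n - E_P(x_n)\|_2 \to 0$. So we may assume that $x_n \in P$.

Let $t \in \Sigma$ be the transposition of $(e,0)$ and $(e,1)$, and put $c = c^0_{\id,(\id,t,0)}$. Then $c \in K$, because $\gamma_t$ is trivial on $A_0 = Q$. The $sts^{-1}$, $s \in \Lambda$, are distinct. So the $\gamma_s(c)$ are orthonormal in $L^2(K)$. For $x = \sum_s x_s u_s \in P$, this gives
$$\|xc - cx\|_2^2 = \sum_{s \in \Lambda} \|\gamma_s(c) - c\|_2^2 \, \|x_s\|_2^2 = 2 \, \|x - E_D(x)\|_2^2 \; .$$
Since $x_n$ is central, we can take $y_n = E_D(x_n)$.
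\end{proof}

We can now recover the group. Objects associated with a second group $\Lambda'$ carry a tilde.

\begin{lemma}\label{lem.conjugacy}
If $\psi : N_\Lambda \to N_{\Lambda'}$ is an outer conjugacy between the actions of $\cC$, then $\Lambda \cong \Lambda'$.
\end{lemma}
\begin{proof}
Composing $\psi$ with an inner automorphism, we may assume that $q = \psi(p)$ belongs to $Q_0$. Consider the II$_1$ factor
$$\cN = q N_{\Lambda'} q = \widetilde B \rtimes \Lambda' = \psi(B) \rtimes \Lambda \; , \quad\text{where}\quad B = pAp \ovt D \; , \;\; \widetilde B = qAq \ovt \widetilde D \; .$$

Write $\Lambda$ as an increasing union of finite subgroups $F_m$. Let $D_m \subset D$ be the fixed point algebra of $F_m$ acting on $M_2(\C)^{\Lambda \setminus F_m}$. It has finite index in $D$. It is pointwise fixed by $\cC$ and commutes with $(A \ovt M_2(\C)^{F_m}) \rtimes F_m$. These last algebras increase to $N_\Lambda$. So every sequence of unitaries $x_m \in D_m$ is an invariant central sequence.

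By Lemma \ref{lem.invariant}, the distance in $\|\cdot\|_2$ from $\psi(x_m p)$ to $\widetilde D q$ tends to zero. This holds for every choice of the $x_m$. So there is an $m$ such that
$$\|E_{\widetilde D q}(\psi(xp))\|_2 \geq \|q\|_2 / 2 \quad\text{for all unitaries}\;\; x \in D_m \; .$$
Therefore $\psi(D_m p) \prec \widetilde D q$, and thus $\psi(Dp) \prec \widetilde D q$. The same argument for $\psi^{-1}$ gives $\widetilde D q \prec \psi(Dp)$.

The Bernoulli actions are outer. So the relative commutants of $\psi(Dp)$ and $\widetilde D q$ in $\cN$ are $\psi(pAp)$ and $qAq$. It follows that $\psi(pAp) \prec qAq$. Thus $\psi(pAp)$ and $\psi(Dp)$ are commuting regular subalgebras of $\cN$ that both intertwine into $\widetilde B$. By Lemma \ref{lem.join}, $\psi(B) \prec \widetilde B$. By symmetry, $\widetilde B \prec \psi(B)$. Since both groups are icc, \cite[Lemma 8.4]{IPP05} implies that $\psi(B)$ and $\widetilde B$ are unitarily conjugate. So $\Lambda \cong \Lambda'$.
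\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Statement 1 is Lemma \ref{lem.properties}. The second half of statement 2 is Lemma \ref{lem.conjugacy}.

An isomorphism $\delta : \Lambda \to \Lambda'$ induces a bijection $\Lambda \times \{0,1\} \to \Lambda' \times \{0,1\}$, and hence an element $g \in G$ with $g s g^{-1} = \delta(s)$ for all $s \in \Lambda$. Together with $\gamma_g$, it induces an isomorphism $N_\Lambda \to N_{\Lambda'}$. This isomorphism is the identity on $Q_0$ and commutes with every $\rho \in \cC$. So $\alpha^\Lambda$ and $\alpha^{\Lambda'}$ are cocycle conjugate.
\end{proof}

\section{Proof of Theorem \ref{thm.A}}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Let $\cN \subset \cM$ be an extremal subfactor with standard invariant $\cG$ and basic construction $\cM_1$. Let $\cC$ be the category of $\cM$-$\cM$-bimodules generated by $\rho = L^2(\cM_1)$. Then $d(\rho)$ is the index and $\|\lambda(\rho)\|$ is the square of the norm of the standard graph. Since $\cG$ is nonamenable, so is $\cC$. We apply Theorem \ref{thm.B} and identify $M$ with $pN_\Lambda p$.

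The action on $N_\Lambda$ is outer. So $\sigma \mapsto p L^2(N_\Lambda) \sigma(p)$ is a fully faithful unitary tensor functor from $\cC$ to the $M$-$M$-bimodules, and it makes both the left and the right dimension equal to $d(\sigma)$. It carries the Q-system of $\cM \subset \cM_1$ to the Q-system of an extremal inclusion $M \subset M_\Lambda$ with the same standard invariant. Let $S_\Lambda \subset M$ be a downward basic construction for $M \subset M_\Lambda$. It is unique up to unitary conjugacy in $M$ and has standard invariant $\cG$. The associated action of $\cC$ is $\alpha^\Lambda$. This proves statement 1.

An isomorphism between $S_\Lambda \subset M$ and $S_{\Lambda'} \subset M$ matches the bimodules generated by the two basic constructions. So it amplifies to an outer conjugacy between $\alpha^\Lambda$ and $\alpha^{\Lambda'}$, and $\Lambda \cong \Lambda'$. Conversely, if $\Lambda \cong \Lambda'$, the isomorphism $N_\Lambda \to N_{\Lambda'}$ constructed in the proof of Theorem \ref{thm.B} fixes $p$ and matches the two Q-systems. So the subfactors are isomorphic.
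\end{proof}

We end with the characterization announced in the introduction.

\begin{corollary}\label{cor.char}
Let $\cC$ be a rigid C$^*$-tensor category with countably many irreducible objects. The following are equivalent.
\begin{enumerate}
\item $\cC$ is amenable.
\item On every II$_\infty$ factor with separable predual, any two centrally free actions of $\cC$ that are approximately unitarily equivalent are cocycle conjugate.
\item On every such factor, any family of centrally free, pairwise approximately unitarily equivalent actions of $\cC$ meets fewer than continuum many outer conjugacy classes.
\end{enumerate}
\end{corollary}
\begin{proof}
The implication $1 \Rightarrow 2$ is the main classification theorem of \cite{To18}, and $2 \Rightarrow 3$ is clear. The implication $3 \Rightarrow 1$ follows from Theorem \ref{thm.B}, since there are continuum many countable icc locally finite groups.
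\end{proof}

\end{document}
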